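# The Grothendieck conjecture for the punctured Fargues–Fontaine curve

Claude

*Autonomous unpublished manuscript*

**Abstract.** A $p$-adic field $K$ is not determined by its absolute Galois group $G_K$. We show that it is determined by the geometrically pro-$\ell$ fundamental group of the quotient of $\operatorname{Spec}\mathbf B_e$ by $G_K$, for any one prime $\ell\neq p$. This group describes monodromy around the singular points of Berger's $p$-adic differential equations. For $K\ne\mathbf Q_p$, every isomorphism between two such groups comes, up to an inner automorphism, from a unique isomorphism of fields. The main step is a formula for cup products in the cohomology of the punctured curve, whose structure constants are differences of ramification breaks.

## Contents

Introduction
1. Reminders and notation
2. The groups $\Delta$ and $\Pi$
3. Lubin–Tate periods and cup products
4. Application to the reconstruction of the fields
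5. Rigidity of the fundamental group

Diagram of the groups · Index of notation · Bibliography

## Introduction

### 0.1. Setting and notation

Fix distinct primes $p$ and $\ell$. A $p$-adic field is a finite extension of $\mathbf Q_p$. Let $E$ be such a field, $C$ the completion of an algebraic closure $\overline E$, and $G=\operatorname{Gal}(\overline E/E)$. Let $K\subset\overline E$ be a finite extension of $E$.

Let $X$ be the Fargues–Fontaine curve attached to $E$ and $C^\flat$. The group $G$ acts on the $E$-scheme $X$ and fixes a closed point $\infty$ with residue field $C$. Put $Y=X\setminus\{\infty\}$. If $E=\mathbf Q_p$, then $Y$ is the spectrum of Fontaine's ring $\mathbf B_e=\mathbf B_{\rm cris}^{\varphi=1}$.

Berger [Ber02] attaches to each $p$-adic representation a differential equation with regular singularities at the points $\zeta-1$, for $\zeta\in\mu_{p^\infty}$. He proves the $p$-adic monodromy theorem by studying the case where these singularities are apparent. In the language of [Ber08] and [FF18], the singular points all lie over $\infty$. Finite covers with no singularity carry no new information: the fundamental group of $X$ is $G$, and that of the quotient $[X/G_K]$ is $G_K\times G$. Our subject is the monodromy that appears when the singularity is genuine.

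Let $\mathcal F$ be the function field of $X$ and put $\overline{\mathcal F}=\mathcal F\otimes_E\overline E$. The group $G\times G$ acts faithfully on $\overline{\mathcal F}$, the first factor through $X$ and the second through $\overline E$. Let $\Omega$ be the maximal pro-$\ell$ extension of $\overline{\mathcal F}$ unramified over $Y_{\overline E}$. Put
$$\Delta=\operatorname{Gal}(\Omega/\overline{\mathcal F}),\qquad \Theta=\operatorname{Gal}(\Omega/\mathcal F).$$
Let $\Pi_{K/E}$ be the group of automorphisms of $\Omega$ that extend an element of $G_K\times G$. It is naturally profinite (§2.2), and there is an exact sequence
$$1\to\Delta\to\Pi_{K/E}\to G_K\times G\to1 .$$
Thus $\Theta$ and $\Pi_{K/E}$ are the geometrically pro-$\ell$ fundamental groups of $Y$ and of $[Y/G_K]$.

### 0.2. The anabelian theorem

Let $K'/E'$ be a second extension, whose associated objects we mark with a prime. An isomorphism $K/E\to K'/E'$ is a field isomorphism $K\to K'$ carrying $E$ onto $E'$. Call an isomorphism $\Pi_{K/E}\to\Pi_{K'/E'}$ *direct* if it carries $\Theta$ onto $\Theta'$.

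**Theorem 0.1.**
1. *The profinite groups $\Pi_{K/E}$ and $\Pi_{K'/E'}$ are isomorphic if and only if $K/E$ and $K'/E'$ are isomorphic.*
2. *Transport of structure gives a bijection*
$$\operatorname{Isom}(K/E,K'/E')\longrightarrow\{\text{direct isomorphisms }\Pi_{K/E}\to\Pi_{K'/E'}\}/\text{inner automorphisms}.$$
3. *If $K\ne E$, every isomorphism is direct. If $K=E$, the direct automorphisms form a subgroup of index at most $2$.*

In particular $\operatorname{Out}(\Pi_{K/\mathbf Q_p})=\operatorname{Aut}(K)$ for $K\neq\mathbf Q_p$. Here is a consequence for the Galois action on the fundamental group of $\mathbf B_e$.

**Corollary 0.2.** *Let $E=\mathbf Q_p$. The map $G_{\mathbf Q_p}\to\operatorname{Out}(\Theta)$ is injective. Any element of $\operatorname{Out}(\Theta)$ that conjugates one open subgroup of $G_{\mathbf Q_p}$ onto another belongs to $G_{\mathbf Q_p}$.*

### 0.3. Ramification and cup products

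The points of $X_{\overline E}$ above $\infty$ are indexed by $G$. A locally constant function $f:G\to\overline{\mathbf Q}_\ell$ of mean zero is the residue of a canonical class $[f]$ in the $H^1$ of an open subgroup of $\Pi_{E/E}$. Let $\lambda$ be the Kummer class of a uniformizer of $E$.

**Theorem 0.3.** *Let $f$ and $f'$ be matrix coefficients of irreducible Artin representations of $G$ with upper ramification breaks $r>0$ and $r'>0$. Then*
$$[f]\cup[f']=(r-r')\,[ff']\cup\lambda ,$$
*where the right side means $0$ if $r=r'$.*

This formula allows us to recover the ramification filtration from the fundamental group, although it cannot be recovered from $G$.

### 0.4. Earlier work and scope

Non-isomorphic $p$-adic fields can have isomorphic Galois groups [JR79]. The Grothendieck conjecture therefore fails for the complete curve $X$, as Joshi observed [Jos20]. Mochizuki [Moc97] proved that $G_K$ determines $K$ when the ramification filtration is given as additional data. That is the closest earlier result, and we use it.

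For hyperbolic algebraic curves over $p$-adic fields, the anabelian theorem of [Moc99] relies on the geometrically pro-$p$ fundamental group. The pro-$\ell$ group cannot suffice there, since in good reduction it sees only the special fibre of the curve.

The view of $G$ as a geometric fundamental group comes from [FF18], [Wei17] and [SW20]; see also [Ked18]. From that viewpoint $\Pi_{E/E}$ resembles a pure braid group on two strands, though we do not use this analogy. The relation between valuations of Lubin–Tate periods and ramification is due to Colmez [Col93], and §3.1 rederives the form we need. The use of weights along the lower central series in §5.2 follows a method of Nakamura [Nak94] and Mochizuki [Moc07].

Our results concern the geometry underlying [Ber02]. They do not strengthen the monodromy theorem itself. We do not treat $\ell=p$ or the full profinite fundamental group, and we do not decide whether the index in Theorem 0.1(3) is $1$ or $2$.

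### 0.5. Plan of the article

Chapter 1 collects what we need about local Galois groups and the curve. Chapter 2 computes the cohomology of $\Delta$ and defines the classes $[f]$. Chapter 3 proves Theorem 0.3, which is Theorem 3.3. Parts (3) and (1) of Theorem 0.1 follow from Lemma 4.1 and Theorem 4.2. Part (2) and Corollary 0.2 are proved in §5.3.

## 1. Reminders and notation

Apart from local class field theory and local duality, for which we refer to [Ser68] and [NSW08], this chapter lists the arithmetic results that we use.

### 1.1. Local Galois groups

Write $I_K$ and $P_K$ for the inertia and wild inertia subgroups of $G_K$, and put $P=P_E$. Let $\chi$ be the $\ell$-adic cyclotomic character, which is unramified. An isomorphism $G_K\to G_{K'}$ preserves inertia, wild inertia, $\chi$, the order of the residue field and the degree over $\mathbf Q_p$.

The group $G_K$ is topologically finitely generated. In a finitely generated profinite group, every subgroup of finite index is open [NS07].

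**Lemma 1.1.**
1. *An element of $G_K$ that centralizes an open subgroup of $P_K$ is trivial.*
2. *The group $G_K$ has no nontrivial normal pro-$\ell$ subgroup and is not a nontrivial direct product.*
3. *An isomorphism $G_{K_1}\times G_{K_2}\to G_{K_1'}\times G_{K_2'}$ carries factors onto factors.*

*Proof.* For $L/K$ finite, Galois and large enough, an element as in (1) acts trivially on the image $1+\mathfrak m_L$ of $P_L$ in $G_L^{\rm ab}$. Hence it fixes $L$, which proves (1).

A normal pro-$\ell$ subgroup centralizes $P_K$, so it is trivial. Suppose $G_K=A\times B$. Since $P_K$ is the largest normal pro-$p$ subgroup, it equals $(P_K\cap A)\times(P_K\cap B)$. As $P_K$ is free pro-$p$, one of these factors is trivial. The corresponding factor of $G_K$ then centralizes $P_K$. This proves (2).

For (3), the images of $G_{K_1}$ and $G_{K_2}$ in $G_{K_i'}$ commute and generate it. Their intersection is central, hence trivial, so one of them is trivial by (2). ∎

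Let $G^u$ be the upper ramification filtration. The *break* of an irreducible Artin representation $\rho$ of $G$ over $\overline{\mathbf Q}_\ell$ is the infimum of the $u>0$ with $\rho(G^u)=1$. It is rational, and we call $\rho$ *wild* if it is positive. The breaks of wild characters are exactly the positive integers.

Let $L/E$ be finite Galois with group $\Gamma$, ramification index $e$ and uniformizer $\pi$. Normalize the valuation on $C$ by $v_L(\pi)=1$. For $\sigma\ne1$, put $i(\sigma)=v_L(\sigma\pi-\pi)$ if $\sigma$ lies in the inertia group $\Gamma_0$, and $i(\sigma)=0$ otherwise. If $\rho$ is an irreducible representation of $\Gamma$ of break $r>0$, then
$$\sum_{\sigma\ne1}i(\sigma)(\rho(\sigma)-1)=\sum_{j\ge0}\sum_{\sigma\in\Gamma_j}(\rho(\sigma)-1)=-\sum_{j\ge 0,\ \rho(\Gamma_j)\neq1}|\Gamma_j|=-e(1+r).\tag{1.1}$$

Call an isomorphism $G_K\to G_{K'}$ *geometric* if it is induced by an isomorphism of algebraic closures carrying $K$ onto $K'$.

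**Theorem 1.2** (Mochizuki [Moc97, Theorem 4.2]). *Field isomorphisms $K\to K'$ correspond bijectively to outer isomorphisms $G_K\to G_{K'}$ that preserve the upper ramification filtrations.*

**Corollary 1.3.** *Let $\beta:G_K\to G_{K'}$ be an isomorphism such that $\beta(G_E^u)=G_{E'}^u$ for all large integers $u$. Then $\beta$ is geometric.*

*Proof.* Let $L/K$ be finite and let $L'/K'$ correspond to it. Write $d_{L/E}$ for the exponent of the different. For a large integer $u$ we have $G_E^u=G_L^m$, where
$$m=e_{L/E}(u+1)-1-d_{L/E}.$$
The image of this group in $G_L^{\rm ab}$ is $1+\mathfrak m_L^m$. It has index $(q_L-1)q_L^{m-1}$ in the image of inertia, where $q_L$ is the order of the residue field. So $d_{L/E}=d_{L'/E'}$.

By transitivity of the different, $d_{L/M}=d_{L'/M'}$ whenever $K\subset M\subset L$. If $L/K$ is Galois, $d_{L/M}$ is the sum of the $i(\sigma)$ over the nontrivial elements of $\operatorname{Gal}(L/M)$. Since $i(\sigma)$ depends only on the subgroup generated by $\sigma$, induction on the order of $\sigma$ shows that $\beta$ preserves $i$. Hence it preserves the ramification filtrations. ∎

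### 1.2. The curve and its points above $\infty$

Let $L/E$ be finite, with uniformizer $\pi$ and residue field $k_L$. Put $\mathbf A_L=W(\mathcal O_{C^\flat})\otimes_{W(k_L)}\mathcal O_L$, with its $\mathcal O_L$-linear Frobenius $\varphi$. Let $\mathbf B_L\supset\mathbf A_L[1/\pi]$ be the Fréchet algebra of Fargues and Fontaine.

**Theorem 1.4.**
1. [FF18, Chapter 6] *The scheme $X_L=X\otimes_EL$ is $\operatorname{Proj}\bigoplus_{d\geq 0}\mathbf B_L^{\varphi=\pi^d}$. It is integral, noetherian and regular of dimension $1$, and $H^0(X_L,\mathcal O)=L$. Giving each closed point degree $1$ induces an isomorphism $\operatorname{Pic}X_L\simeq\mathbf Z$. A nonzero element of $\mathbf B_L^{\varphi=\pi}$ has exactly one zero, which is simple.*
2. [Far20, §2] *The Brauer group $H^2(X_L,\mathbf G_m)$ is zero.*

For $s\in G$, let $\infty_s$ be the point of $X_{\overline E}$ at which $b\otimes a$ takes the value $b(\infty)s(a)\in C$. These are all the points above $\infty$. For $(g,h)\in G\times G$ we have
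$$\big((g,h)f\big)(\infty_{gsh^{-1}})=g\big(f(\infty_s)\big).$$
If $L/E$ is Galois, the points of $X_L$ above $\infty$ are likewise indexed by $\Gamma=\operatorname{Gal}(L/E)$. From now on, $L$ always denotes a finite Galois extension of $E$.

## 2. The groups $\Delta$ and $\Pi$

In this chapter $\Pi=\Pi_{E/E}$, and $n$ is a power of $\ell$. We identify $\mu_n$ with $\mathbf Z/n$ by means of a fixed generator $(\zeta_n)$ of $\mathbf Z_\ell(1)$.

### 2.1. The group $\Delta$

For each $s\in G$ choose a place of $\Omega$ above $\infty_s$. Its residue field is $C$, and its inertia group in $\Delta$ is a quotient of $\mathbf Z_\ell(1)(C)$. Let $x_s$ be the image of $(\zeta_n)$. If $\gamma\in\Pi$ lies over $(g,h)$, then
$$\gamma x_s\gamma^{-1}\ \text{ is conjugate in $\Delta$ to }\ x_{gsh^{-1}}^{\chi(g)}.\tag{2.1}$$
The residue map at $\infty_s$ restricts to $s$ on $\overline E$. So the Kummer character of a unit $f$ on $Y_{\overline E}$ satisfies
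$$x_s\longmapsto\chi(s)^{-1}\operatorname{ord}_{\infty_s}(f).\tag{2.2}$$

**Proposition 2.1.** *Every class in $H^1(\Delta,\mathbf Z/n)$ is the Kummer character of a unit. The map $c\mapsto(s\mapsto c(x_s))$ identifies $H^1(\Delta,\mathbf Z/n)$ with the locally constant functions $G\to\mathbf Z/n$. The pro-$\ell$ group $\Delta$ is free.*

*Proof.* By Theorem 1.4, $\operatorname{Pic}Y_L=0$, and $\mathcal O(Y_L)^\times/L^\times$ is the group of functions $\Gamma\to\mathbf Z$ with sum zero. Enlarging $L$ multiplies the sum of a function by the degree of the extension. So every locally constant function $G\to\mathbf Z/n$ is the reduction of the divisor of a unit. The first two assertions follow from Kummer theory and (2.2).

The removed points have algebraically closed residue fields, so the localization sequence gives $\operatorname{Br}Y_L=0$. Hence $H^2(Y_{\overline E},\mathbf Z/\ell)=0$. Since $H^2(\Delta,\mathbf Z/\ell)$ injects into this group, $\Delta$ is free. ∎

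In particular $\Delta$ has trivial centre. By Lemma 1.1, so does $\Theta$.

### 2.2. The topology of $\Pi$

**Proposition 2.2.** *There is a profinite topology on $\Pi$ for which a subgroup of finite index is open if and only if its intersection with $\Theta$ is open. It induces the Krull topology on $\Theta$, and $\Pi\to G\times G$ is continuous.*

*Proof.* Let $\Theta_L\subset\Theta$ be the preimage of $G_L$. Its maximal pro-$\ell$ quotient is finitely generated, by the description of the units above. The Frattini series of this quotient defines open subgroups $N_{L,k}$ of $\Theta$ that are normal in $\Pi$.

These form a basis of neighbourhoods of $1$. Indeed, if $N\subset\Theta$ is open and normal, then $N\Delta=\Theta_L$ for some $L$, and $\Theta_L/N$ is an $\ell$-group.

The group $\mathfrak A$ of automorphisms of $\Theta$ preserving every $N_{L,k}$ is therefore profinite. The homomorphism $G=\Pi/\Theta\to\mathfrak A/\operatorname{Inn}\Theta$ is continuous, because $G$ is finitely generated. As $\Theta$ has trivial centre, $\Pi$ is the fibre product of $\mathfrak A$ and $G$ over $\mathfrak A/\operatorname{Inn}\Theta$. This defines the topology.

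Each $\Pi/N_{L,k}$ is finitely generated, which gives the criterion for openness. The criterion implies the continuity of $\Pi\to G\times G$. ∎

The group $\Pi_{K/E}$ is the open subgroup of $\Pi$ above $G_K\times G$.

### 2.3. Cohomology of open subgroups

Let $U_L\subset\Pi$ be the preimage of $G_L\times G_L$. Let $\psi$ be one of the two characters $\chi_1(g,h)=\chi(g)$ and $\chi_2(g,h)=\chi(h)$. Put $\omega=1$ in the first case and $\omega=\chi^{-1}$ in the second. We need both cases because an isomorphism might exchange the factors.

By Proposition 2.1 and (2.1), the $(G_L\times G_L)$-module $H^1(\Delta,\mathbf Z/n(\psi^i))$ is a sum of coinduced modules indexed by $s\in\Gamma$. They are coinduced from the subgroups $\{(g,s^{-1}gs):g\in G_L\}$, acting through $\chi^{i-1}$. With $M=\mathbf Z/n(\psi^i)$, the Hochschild–Serre spectral sequence and Shapiro's lemma give an exact sequence
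$$\begin{aligned}0\to H^1(G_L\times G_L,M)&\to H^1(U_L,M)\to\bigoplus_{s\in\Gamma}H^0(G_L,\mathbf Z/n(i-1))\\
\to H^2(G_L\times G_L,M)&\to H^2(U_L,M)\to\bigoplus_{s\in\Gamma}H^1(G_L,\mathbf Z/n(i-1)).\end{aligned}\tag{2.3}$$
All these groups are finite, so the sequence remains exact with coefficients in $\mathbf Z_\ell$ or $\overline{\mathbf Q}_\ell$.

Let $P$ act through the second factor of $G\times G$. Since $\ell\ne p$, averaging over $P$ is defined on these groups. We call a class *wild* if its average is zero. The group $P$ acts trivially on $H^*(G_L\times G_L,M)$, because this cohomology is computed on the tame quotient.

Let $\mathcal A$ be the algebra of locally constant functions $G\to\overline{\mathbf Q}_\ell$, with the action $((g,h)f)(s)=f(g^{-1}sh)$. It is the direct sum of the spaces of matrix coefficients $\mathcal A(\rho)\simeq\rho^\vee\boxtimes\rho$. Let $\mathcal A_0$ be the sum over the nontrivial $\rho$, and $\mathcal A^{\rm w}$ the sum over the wild $\rho$. Put
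$$\mathcal H^i=\varinjlim_LH^i(U_L,\overline{\mathbf Q}_\ell(\psi^i))\qquad(i=1,2).$$

The groups $H^*(G_L,\mathbf Q_\ell)$ and $H^*(G_L,\mathbf Q_\ell(1))$ are obtained by restriction from $G$, so $G$ acts trivially on them. Hence (2.3) gives an equivariant exact sequence
$$0\to\overline{\mathbf Q}_\ell\,\lambda\to\mathcal H^1\to\mathcal A,\qquad c\longmapsto\big(s\mapsto\omega(s)^{-1}c(x_s)\big),$$
and $G\times G$ acts trivially on the cokernel of the last map. Here $\lambda$ is the Kummer class of a uniformizer of $E$, inflated from the factor that defines $\psi$.

These representations are semisimple. So there is a unique equivariant map $\mathcal A_0\to\mathcal H^1$, written $f\mapsto[f]$, such that $[f](x_s)=\omega(s)f(s)$. Its image is the sum of the nontrivial isotypic components of $\mathcal H^1$, for either factor of $G\times G$.

We detect classes of degree $2$ on pairs of commuting elements. Choose $\tau\in I_L$ with $\tau(\pi^{1/n})=\zeta_n\pi^{1/n}$ for all $n$. For each $s\in G$ choose $\tau_s\in U_L$ above $(\tau,s^{-1}\tau s)$ and fixing the chosen place above $\infty_s$. It acts as $\tau$ on the residue field $C$, so it commutes with $x_s$. For a $2$-cocycle $z$ put
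$$\langle z\rangle(s)=z(x_s,\tau_s)-z(\tau_s,x_s).$$
This depends only on the class of $z$. We have
$$\langle c\cup c'\rangle(s)=c(x_s)c'(\tau_s)-c(\tau_s)c'(x_s).\tag{2.4}$$
Since $\lambda(x_s)=0$ and $\lambda(\tau_s)=e\,\omega(s)$, any $f\in\mathcal A_0$ that factors through $\Gamma$ satisfies
$$\langle[f]\cup\lambda\rangle=e\,\omega^2f.\tag{2.5}$$

**Lemma 2.3.** *The map $z\mapsto\langle z\rangle$ is injective on $H^2(U_L,\overline{\mathbf Q}_\ell(\psi^2))$. The map $f\mapsto[f]\cup\lambda$ is injective on $\mathcal A_0$ and carries $\mathcal A^{\rm w}$ onto the wild part of $\mathcal H^2$.*

*Proof.* We have $H^*(G_L,\mathbf Q_\ell(2))=0$. So (2.3) embeds $H^2(U_L,\overline{\mathbf Q}_\ell(\psi^2))$ in $\bigoplus_sH^1(G_L,\overline{\mathbf Q}_\ell(1))$. Each summand is a line on which evaluation at $\tau$ is injective.

Apply functoriality of the spectral sequence to the map $\widehat{\mathbf Z}^2\to U_L$ defined by $(x_s,\tau_s)$. It shows that the $s$-component of $z$ takes the value $\pm\langle z\rangle(s)$ at $\tau$. This proves the first assertion.

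The injectivity on $\mathcal A_0$ follows from (2.5). Finally, the second factor $\Gamma$ permutes the summands simply transitively. So the wild part of $H^2$ has dimension at most that of the wild part of the regular representation of $\Gamma$, which gives the surjectivity. ∎

## 3. Lubin–Tate periods and cup products

The aim of this chapter is to compute $[f]\cup[f']$. By (2.4), this comes down to the values of units of $Y_L$ at the points above $\infty$.

### 3.1. Valuations of periods

Regard a divisor of $X_L$ supported above $\infty$ as a function $D:\Gamma\to\mathbf Z$. Call it *wild* if its sum over each coset of the wild inertia group $\Gamma_1$ is zero.

**Lemma 3.1.** *Suppose $[L:E]\ge3$. There is a homomorphism $D\mapsto f_D$ from wild divisors to $\mathcal O(Y_L)^\times$, with $\operatorname{div}f_D=D$, that has the following properties.*
1. *If $D(s)=0$, then $v_L(f_D(\infty_s))=\sum_{\sigma\neq1}i(\sigma)D(s\sigma)$.*
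2. *The product $N_D=\prod_{h\in\Gamma_1}(1,h)f_D$ lies in $\mathcal O_L^\times$.*
3. *For $g\in G_L$, the ratio $a_D(g)=(g,1)f_D/f_D$ lies in $1+\mathfrak m_L$.*

*Proof.* Let $q$ and $Q$ be the orders of the residue fields of $E$ and $L$. An element $s\in\Gamma$ acts on $k_L$ by $x\mapsto x^{q^{j(s)}}$, where $1\le q^{j(s)}<Q$. The point $\infty_s$ is given by the homomorphism
$$\theta_s:\mathbf B_L\to C,\qquad [x]\otimes a\longmapsto\big(x^{q^{j(s)}}\big)^\sharp\,s(a).$$

For $\sigma\in\Gamma$ choose $b_\sigma\in\mathcal O_{C^\flat}$ with $\theta_\sigma([b_\sigma])=\sigma(\pi)$, and put $\xi_\sigma=\pi-[b_\sigma]$. There exists $y_\sigma\in\mathbf A_L\setminus\pi\mathbf A_L$ with $\varphi(y_\sigma)=\xi_\sigma y_\sigma$. Indeed, solving this equation modulo successive powers of $\pi$ only requires roots of monic polynomials $Z^Q+b_\sigma Z-c$ over $\mathcal O_{C^\flat}$. Then
$$t_\sigma=y_\sigma\prod_{m\ge0}\frac{\varphi^m(\xi_\sigma)}{\pi}$$
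is a nonzero element of $\mathbf B_L^{\varphi=\pi}$ killed by $\theta_\sigma$. So its divisor is $\infty_\sigma$.

Let $s\ne\sigma$. We have
$$y_\sigma=\varphi^{-1}(\xi_\sigma)\cdots\varphi^{-m}(\xi_\sigma)\,\varphi^{-m}(y_\sigma),$$
and $v_L(\theta_s\varphi^{-m}y_\sigma)\to0$ because $y_\sigma\notin\pi\mathbf A_L$. Hence
$$v_L(\theta_st_\sigma)=\sum_{m<0}v_L(\theta_s\varphi^m\xi_\sigma)+\sum_{m\ge0}\big(v_L(\theta_s\varphi^m\xi_\sigma)-1\big).$$
The valuation of $\theta_s\varphi^m\xi_\sigma$ is $\min(1,q^{j(s)-j(\sigma)}Q^m)$, except when $m=0$ and $j(s)=j(\sigma)$. In that case the element is $s\pi-\sigma\pi$. Therefore
$$v_L(\theta_st_\sigma)=i(s^{-1}\sigma)+w\big(j(s)-j(\sigma)\big)$$
for some function $w$. Put $f_D=\prod_\sigma t_\sigma^{D(\sigma)}$. Since $D$ has sum zero on each coset of inertia, the terms in $w$ cancel. This proves (1).

For $h\in\Gamma_1$ put $(hD)(\sigma)=D(\sigma h)$. The ratio $(1,h)f_D/f_{hD}$ lies in $L^\times$. Suppose first that $D$ is supported at two points. Evaluate the ratio at a point outside the support of $hD$, using (1) and the fact that $i$ is a class function. This shows that the ratio lies in $\mathcal O_L^\times$. Such $D$ generate the wild divisors, so the same holds for every wild $D$. As $\sum_hhD=0$, we obtain (2).

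Finally, $(g,1)$ fixes $D$, so $a_D(g)\in L^\times$. It also fixes $N_D$, so $\prod_{h\in\Gamma_1}h(a_D(g))=1$. The $p$-group $\Gamma_1$ acts trivially on $L^\times/(1+\mathfrak m_L)$, which has no $p$-torsion. This proves (3). ∎

### 3.2. Kummer classes

**Proposition 3.2.** *Let $c,c'\in H^1(U_L,\mathbf Z_\ell(\psi))$ be wild. Then*
$$\langle c\cup c'\rangle(s)=\sum_{\sigma\in\Gamma_0\setminus\{1\}}i(\sigma)\big(c(x_s)c'(x_{s\sigma})-c'(x_s)c(x_{s\sigma})\big),$$
*where each $\sigma$ is lifted to $I_E$.*

*Proof.* It suffices to prove the formula modulo each $n$. An unramified extension of $L$ changes neither $\Gamma_0$, nor $i$, nor $\tau$. So we may assume that $\mu_n\subset L$ and $[L:E]\ge3$. Both choices of $\psi$ are then trivial modulo $n$ on $U_L$ and on $P$.

Let $D$ be a wild divisor. The group $1+\mathfrak m_L$ is uniquely $\ell$-divisible. For $\gamma\in U_L$ above $(g,h)$ we can therefore define
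$$\kappa_D(\gamma)=\frac{\gamma(f_D^{1/n})}{a_D(g)^{1/n}\,f_D^{1/n}}\in\mu_n=\mathbf Z/n.$$
This is a homomorphism in $\gamma$, continuous by Proposition 2.2, and additive in $D$. By (2.2),
$$\kappa_D(x_s)=\chi(s)^{-1}D(s).$$

Suppose $D(s)=0$, and let $y\in C^\times$ be the residue of $f_D^{1/n}$ at the chosen place. By Lemma 3.1, $m=v_L(y^n)$ is an integer. Write $y$ as $\pi^{m/n}$ times a unit. Since $\tau$ acts trivially on the residue field of $C$, we get $\tau(y)/y\equiv\zeta_n^m \pmod{\mathfrak m_C}$. The factor $a_D(\tau)^{1/n}$ is congruent to $1$. Hence
$$\kappa_D(\tau_s)=\chi(s)^{-1}\sum_{\sigma\ne1}i(\sigma)D(s\sigma)\qquad\text{if }D(s)=0.\tag{3.1}$$

For two wild divisors $D$ and $D'$, the divisor $D''=D(s)D'-D'(s)D$ is wild and vanishes at $s$. By (2.4),
$$\langle\kappa_D\cup\kappa_{D'}\rangle(s)=\chi(s)^{-1}\kappa_{D''}(\tau_s).$$
Together with (3.1), this is the required formula for $\kappa_D$ and $\kappa_{D'}$.

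It remains to compare $c$ with such a class. Modulo $n$, the function $s\mapsto\chi(s)c(x_s)$ factors through $\Gamma$ and has sum zero on each coset of $\Gamma_1$. Lift it to a wild divisor $D$. By (2.3), $\kappa_D-c$ is inflated from $G_L\times G_L$, so it is $P$-invariant.

It therefore equals the average of $\kappa_D$ over $P$, which is $|\Gamma_1|^{-1}$ times the Kummer class of $N_D$. Since $N_D\in\mathcal O_L^\times$, that class vanishes on every $x_s$ and $\tau_s$. So $c$ and $\kappa_D$ agree on these elements. The same argument applies to $c'$. ∎

### 3.3. The cup product formula

**Theorem 3.3.** *Let $\rho$ and $\rho'$ be wild, with breaks $r$ and $r'$. Let $f\in\mathcal A(\rho)$ and $f'\in\mathcal A(\rho')$. For either choice of $\psi$, the following hold in $\mathcal H^2$.*
1. *If $r=r'$, then $[f]\cup[f']=0$.*
2. *If $r\ne r'$, then $ff'\in\mathcal A^{\rm w}$ and $[f]\cup[f']=(r-r')[ff']\cup\lambda$.*

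*Proof.* Choose $L$ such that both representations factor through $\Gamma$. By Proposition 3.2, extended linearly, $\omega(s)^{-2}\langle[f]\cup[f']\rangle(s)$ equals
$$f(s)\sum_{\sigma\ne1}i(\sigma)\big(f'(s\sigma)-f'(s)\big)-f'(s)\sum_{\sigma\ne1}i(\sigma)\big(f(s\sigma)-f(s)\big).$$
By (1.1), this is $e(r-r')f(s)f'(s)$. If $r\ne r'$, all constituents of $\rho\otimes\rho'$ have break $\max(r,r')$, so $ff'$ is wild. We conclude by (2.5) and Lemma 2.3. ∎

## 4. Application to the reconstruction of the fields

Throughout this chapter, $\alpha:\Pi_{K/E}\to\Pi_{K'/E'}$ is an isomorphism of profinite groups.

### 4.1. The two factors

**Lemma 4.1.** *We have $\alpha(\Delta)=\Delta'$, and exactly one of the following holds.*
1. *The isomorphism $\alpha$ is direct, and induces isomorphisms $\alpha_1:G_K\to G_{K'}$ and $\alpha_2:G\to G'$.*
2. *We have $K=E$ and $K'=E'$, and $\alpha$ exchanges the two factors.*

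*Proof.* By Lemma 1.1, $\Delta$ is the largest normal pro-$\ell$ subgroup of $\Pi_{K/E}$, and the induced isomorphism $G_K\times G\to G_{K'}\times G'$ permutes the factors. If it exchanges them, then
$$[K:\mathbf Q_p]=[E':\mathbf Q_p]\le[K':\mathbf Q_p]=[E:\mathbf Q_p],$$
which forces $K=E$ and $K'=E'$. ∎

### 4.2. The ramification filtration

Our goal is the following result.

**Theorem 4.2.** *The extensions $K/E$ and $K'/E'$ are isomorphic. If $\alpha$ is direct, there is an isomorphism $\overline E\to\overline{E'}$, carrying $K/E$ onto $K'/E'$, that induces $\alpha_1$ and also induces $\alpha_2$ up to an inner automorphism.*

Take $\psi'=\chi_2$ on the primed side, and put $\psi=\psi'\circ\alpha$. Thus $\psi=\chi_2$ in the direct case and $\psi=\chi_1$ otherwise. Let $\beta:G\to G'$ be the isomorphism that $\alpha$ induces from one factor onto the second primed factor.

The open subgroups containing $\Delta$ and $\Delta'$ correspond under $\alpha$. So we get equivariant isomorphisms $\alpha^*:\mathcal H'^i\to\mathcal H^i$ compatible with cup products. The line spanned by $\lambda$ is the kernel of restriction to $\Delta$. Hence
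$$\alpha^*\lambda'=a\lambda,\qquad\alpha^*[f]=[Tf],$$
for a scalar $a\ne0$ and an equivariant bijection $T:\mathcal A_0'\to\mathcal A_0$.

We have $T\mathcal A'(\rho^*)=\mathcal A(\rho)$, where $\rho^*=\rho\circ\beta^{-1}$ in the direct case and $\rho^*=\rho^\vee\circ\beta^{-1}$ otherwise. The correspondence $\rho\mapsto\rho^*$ preserves wildness and commutes with twisting by characters.

**Lemma 4.3.** *The isomorphism $\beta$ is geometric.*

*Proof.* By Theorem 3.3 and Lemma 2.3, two wild representations have the same break if and only if $[\mathcal A(\rho_1)]\cup[\mathcal A(\rho_2)]=0$. So the break $r^*$ of $\rho^*$ depends only on the break $r$ of $\rho$. The map $r\mapsto r^*$ is a bijection between the sets of positive breaks. Considering characters shows that it permutes the positive integers.

Fix a character $\eta$ of break $k\ge1$ and order $m$, and write $T\eta^*=c\,\eta$. Let $\rho$ have break $r>k$, and let $f\in\mathcal A'(\rho^*)$. Apply $\alpha^*$ to the formula for $[\eta^*]\cup[f]$ and use the injectivity of $\cup\,\lambda$. We obtain
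$$c\,(k-r)\,\eta\cdot Tf=a\,(k^*-r^*)\,T(\eta^*f).\tag{4.1}$$
Every twist $\rho\otimes\eta^j$ has break $r$. So we may iterate (4.1) $m$ times, which gives
$$\Big(\frac{r^*-k^*}{r-k}\Big)^m=\Big(\frac ca\Big)^m.$$
The fraction on the left is a rational number. Hence there is a real number $b_k>0$ such that
$$|r^*-k^*|=b_k(r-k)\qquad\text{for every break }r>k.$$

Since $r^*>0$, we have $r^*=k^*+b_k(r-k)$ for all large $r$. So $b_k$ and $k^*-b_kk$ do not depend on $k$. An increasing affine permutation of the positive integers is the identity, so $k^*=k$ and $b_k=1$. Taking $k=1$ gives $r^*=r$ for all $r\ge2$.

The same argument applies to $\alpha^{-1}$. Now $G^u$ is the intersection of the kernels of the irreducible representations of break $<u$. So $\beta(G^u)=G'^u$ for $u>2$, and Corollary 1.3 applies. ∎

*Proof of Theorem 4.2.* In case (2) of Lemma 4.1 the theorem follows from Lemma 4.3. Suppose then that $\alpha$ is direct. By Lemma 4.3 we may assume that $E'=E$, $\overline{E'}=\overline E$ and $\alpha_2=\mathrm{id}$.

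Equivariance of $T$ for the first factor gives
$$\rho\circ\alpha_1\simeq\rho|_{G_K}\qquad\text{for every wild }\rho.\tag{4.2}$$
For large $u$, the group $G^u$ lies in $G_K\cap G_{K'}$. It is the intersection of the kernels of the wild $\rho$ of break $<u$, because a tame representation becomes wild after twisting by a character of break $1$. Hence $\alpha_1(G^u)=G^u$. By Corollary 1.3, $\alpha_1$ is induced by an automorphism $\sigma$ of $\overline E$ with $\sigma K=K'$.

The wild characters generate the group of finite order characters of $G$. So (4.2) and class field theory give
$$N_{K'/E}(\sigma x)=N_{K/E}(x)\qquad(x\in K^\times).$$
Differentiating at $1$ gives $\operatorname{Tr}_{K'/E}\circ\sigma=\operatorname{Tr}_{K/E}$. By linear independence of field embeddings, $\sigma|_K$ is one of the $E$-embeddings of $K$. Thus $\sigma\in G$, as required. ∎

## 5. Rigidity of the fundamental group

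We now show that a direct isomorphism is determined, up to an inner automorphism, by its effect on the Galois groups.

**Theorem 5.1.** *An automorphism $\alpha$ of $\Pi_{K/E}$ that induces the identity on $G_K\times G$ is conjugation by an element of $\Delta$.*

We keep the notation of §4.2, with $\psi=\chi_2$. Here $a=1$, and $T$ preserves each $\mathcal A(\rho)$.

### 5.1. The abelianization

**Lemma 5.2.** *The map $T$ is the identity on $\mathcal A^{\rm w}$.*

*Proof.* By Theorem 3.3, $T(ff')=Tf\cdot Tf'$ whenever $f$ and $f'$ are wild and no break occurs in both. So if $f_1,\dots,f_m$ are wild and $\eta$ is a character of sufficiently large break, induction on $m$ gives
$$T(f_1\cdots f_m\,\eta)=Tf_1\cdots Tf_m\cdot T\eta.\tag{5.1}$$

Every $f\in\mathcal A$ is a product of two wild functions, namely $(f\eta_0)\cdot\eta_0^{-1}$ for a character $\eta_0$ of large break. By (5.1), the function
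$$\widetilde Tf=T(f\eta)/T\eta$$
is therefore independent of $\eta$ once its break is large. Also by (5.1), $\widetilde T$ is an endomorphism of the algebra $\mathcal A$ that agrees with $T$ on $\mathcal A^{\rm w}$. It commutes with $G_K\times G$, since $T\eta$ is a multiple of $\eta$.

So $\widetilde T$ comes from a continuous map $G\to G$ that commutes with all right translations and with left translations by $G_K$. Such a map is left translation by an element centralizing $G_K$. That element is trivial by Lemma 1.1. ∎

**Proposition 5.3.** *The automorphism $\alpha$ acts trivially on $\Delta^{\rm ab}$.*

*Proof.* By Lemmas 5.2 and 2.3, $\alpha^*$ fixes the wild part of $\mathcal H^2$.

Let $f\in\mathcal A_0$ be $P$-invariant, and put $c=[Tf-f]$. For every wild character $\eta$, the class $[f]\cup[\eta]$ is wild. It is therefore fixed by $\alpha^*$, so $c\cup[\eta]=0$.

Suppose $c(x_s)\neq0$ for some $s$. Take wild characters $\eta$ and $\eta'$ with different breaks, and work at a level $L$ where all these classes are defined. By (2.4), the values of $[\eta]$ and of $[\eta']$ on the pair $(x_s,\tau_s)$ are both proportional to those of $c$. Then $\langle[\eta]\cup[\eta']\rangle(s)=0$, which contradicts Theorem 3.3 and (2.5).

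Thus $T$ is the identity on all of $\mathcal A_0$. By (2.2), the Kummer character $\Delta\to\mathbf Z_\ell$ of a unit with divisor $D$ is the restriction of $[D]$, so it is fixed by $\alpha$. By Proposition 2.1, these characters separate the points of $\Delta^{\rm ab}$. ∎

### 5.2. The lower central series

Let $(\Delta_k)_{k\geq1}$ be the closed lower central series of $\Delta$, and put $M_k=\Delta_k/\Delta_{k+1}$. By Proposition 2.1 and (2.1),
$$M_1=\mathbf Z_\ell[[G]](\chi_1),$$
where $x_s$ corresponds to the Dirac measure at $s$. Put
$$W_k=M_1^{\widehat\otimes k}=\mathbf Z_\ell[[G^k]](\chi_1^k).$$
In this paragraph $G^k$ denotes a Cartesian power.

**Lemma 5.4.**
1. *For $k\ge2$, every continuous $(G_K\times G)$-equivariant homomorphism $M_1\to M_k$ is zero.*
2. *For $k\ge1$, we have $H^1(G_K\times G,M_k)=0$.*

*Proof.* Since $\Delta$ is free, Magnus's theorem embeds $M_k$ equivariantly in $W_k$ as the Lie elements, with torsion-free cokernel. The Dynkin operator $\delta:W_k\to M_k$ is multiplication by $k$ on $M_k$. Hence $k-\delta$ embeds $W_k/M_k$ equivariantly in $W_k$. These statements are standard in finite rank and pass to the inverse limit.

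(1) The diagonal copy of $G_K$ acts on $x_1$ through $\chi$. So the image of $x_1$ is a measure on $G^k$ that transforms under conjugation by $G_K$ through $\chi^{1-k}$. This character has infinite order, while $G_K$ acts on each $\mathbf Z_\ell[\Gamma^k]$ through a finite quotient. The measure is therefore zero. Since the translates of $x_1$ generate $M_1$, the homomorphism is zero.

(2) The second factor $G$ acts freely on $G^k$. So $W_k$ is an inverse limit of $G$-modules $\mathbf Z_\ell[[G]]\otimes A$, with $A$ finite and with trivial action. We have
$$H^j(G,\mathbf Z_\ell[[G]]\otimes A)=\varprojlim_LH^j(G_L,A).$$
By local duality, this is dual to $\varinjlim_LH^{2-j}(G_L,A^\vee(1))$, which is zero for $j=0,1$. Hence $H^0(G,W_k)=H^1(G,W_k)=0$.

It follows that $H^0(G,M_k)=0$ and $H^0(G,W_k/M_k)=0$, and then that $H^1(G,M_k)=0$. Inflation–restriction gives (2). ∎

*Proof of Theorem 5.1.* Suppose that $\alpha$ is the identity modulo $\Delta_k$; this holds for $k=1$. Then $\gamma\mapsto\alpha(\gamma)\gamma^{-1}$ defines a continuous cocycle $\Pi_{K/E}\to M_k$.

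Its restriction to $\Delta$ is an equivariant homomorphism $M_1\to M_k$. This vanishes by Proposition 5.3 if $k=1$, and by Lemma 5.4(1) if $k\ge2$. So the cocycle factors through $G_K\times G$, and it is a coboundary by Lemma 5.4(2).

After composing $\alpha$ with conjugation by an element of $\Delta_k$, we may therefore assume that it is the identity modulo $\Delta_{k+1}$. Since $\bigcap_k\Delta_k=1$, the product of the successive conjugating elements converges in $\Delta$. ∎

### 5.3. Conclusion

*Proof of Theorem 0.1.* An isomorphism $K/E\to K'/E'$ extends to the algebraic closures, hence to the curves and to the fields $\Omega$. The resulting isomorphism of fundamental groups is direct. Changing the extensions changes it by an inner automorphism.

Part (1) now follows from Theorem 4.2, and part (3) from Lemma 4.1. The map in (2) is injective by Theorem 1.2 applied to $\alpha_1$. It is surjective by Theorems 4.2 and 5.1. ∎

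*Proof of Corollary 0.2.* Suppose $g\in G$ acts on $\Theta$ by an inner automorphism. Then some element of $\Pi_{E/E}$ above a pair $(g,h)$ centralizes $\Theta$. As $G$ has trivial centre, $h=1$. Then (2.1) and Proposition 2.1 give $g=1$. This proves injectivity.

Since $\Theta$ has trivial centre, $\Pi_{K/\mathbf Q_p}$ is the preimage of $G_K$ in $\operatorname{Aut}(\Theta)$. Let $\phi\in\operatorname{Aut}(\Theta)$ have outer class conjugating $G_K$ onto $G_{K'}$. Conjugation by $\phi$ is an isomorphism $\Pi_{K/\mathbf Q_p}\to\Pi_{K'/\mathbf Q_p}$ that extends $\phi$. It is direct, and it is continuous by Proposition 2.2.

By Theorem 0.1 it is induced, up to an inner automorphism, by some $\sigma\in G_{\mathbf Q_p}$. Transport of structure by $\sigma$ is conjugation by an element of $\Pi_{E/E}$ above $(\sigma,\sigma)$. So the outer class of $\phi$ lies in $G_{\mathbf Q_p}$. ∎

## Diagram of the groups

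The two rows and the two right-hand columns are short exact sequences. The group $G_K$ acts on $C$, and $G$ acts on the constants $\overline E$.
$$\begin{array}{ccccc}
\Delta&\hookrightarrow&\Theta&\twoheadrightarrow&G\\
\|&&\downarrow&&\downarrow\\
\Delta&\hookrightarrow&\Pi_{K/E}&\twoheadrightarrow&G_K\times G\\
&&\downarrow&&\downarrow\\
&&G_K&=&G_K
\end{array}$$

## Index of notation

| Notation | Defined in |
|---|---|
| $X,\ Y,\ \Omega,\ \Delta,\ \Theta,\ \Pi_{K/E}$ | §0.1 |
| $P,\ \chi,\ \Gamma,\ e,\ i(\sigma)$ | §1.1 |
| $\mathbf A_L,\ \mathbf B_L,\ \infty_s$ | §1.2 |
| $x_s$ | §2.1 |
| $U_L,\ \psi,\ \omega,\ \mathcal A,\ \mathcal H^i,\ [f],\ \lambda,\ \tau_s,\ \langle\,\cdot\,\rangle$ | §2.3 |
| $f_D,\ \kappa_D$ | §§3.1–3.2 |
| $T,\ \rho^*$ | §4.2 |
| $M_k,\ W_k$ | §5.2 |
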